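\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Fr}{\mathcal F}
\newcommand{\Topt}{\mathcal T_{\mathrm{opt}}}

\begin{document}
\title{Exploring Polygons with Colored Holes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Georges, Hoffmann and Kriegel showed that a robot with vision can explore an unknown polygon with at most $h$ individually colored holes with competitive ratio $(h+c_0)!$. We give a short proof, which also lowers the ratio to $O((h+1)^2)$. The robot guesses the optimal length, draws a square of that size around its starting point, and makes $O(h+1)$ calls to the known strategy for simple polygons.
\end{abstract}

\section{Introduction}

A point robot is placed at a point $s$ on the outer boundary of an unknown polygon $\Pol$ with at most $h$ holes. At each position $x$ it sees all points $y$ with $\overline{xy}\subseteq\Pol$. It has to travel a \emph{watchman tour}, that is, a closed path from which every point of $\Pol$ is seen. Let $\Topt$ be a shortest watchman tour through $s$. A strategy is \emph{$\mathcal C$-competitive} if its tour always has length at most $\mathcal C\,|\Topt|$.

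For simple polygons, Hoffmann, Icking, Klein and Kriegel \cite{HIKK} found a $26.5$-competitive strategy, which we call HIKK. For orthogonal polygons with $h\ge1$ holes the best ratio lies between $\Omega(\sqrt h)$ \cite{AKS} and $O(h)$ \cite{DKP}. Deng, Kameda and Papadimitriou \cite{DKP-FOCS} conjectured that general polygons also admit a ratio depending only on $h$. Georges, Hoffmann and Kriegel \cite{GHK} proved this in the \emph{colored} model, where every boundary curve has its own color and the robot perceives the color of each boundary point it sees. Their strategy $h$-CPEX is $(h+c_0)!$-competitive for a universal constant $c_0$. It learns a shortest loop around each hole by star search, classifies the holes as safe or critical, recurses on $h$, and approaches the remaining vertices on semicircles and angle hulls.

We prove their theorem, in the same model and with ratio $O((h+1)^2)$, by a different strategy that needs none of these steps. Given a bound $L>|\Topt|$, we fence in the square of side $L$ around $s$. Inside the square every sight line is short, so any hole can be tied to the outer boundary by a short barrier as soon as it appears. The outside is seen through \emph{doors} in the fence. All but $O(h)$ of the doors lead to simple polygons, which HIKK can handle, and the robot can afford to walk along the others.

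Section 2 contains two facts on watchman tours. Section 3 describes the strategy for a given $L$, and Section 4 finds $L$ by doubling. Apart from elementary plane geometry and topology we use only the statement of the HIKK theorem, which is also the base case in \cite{GHK}.

Several ingredients are borrowed. Running HIKK until a hole appears, inserting barriers, and separating a front yard from a backyard by a fence all come from \cite{GHK}, where the fences are derived from the loops around the holes. Our change is to fix one convex fence in advance. Mitchell \cite{M} localizes an optimal watchman tour by a square in the offline setting. Czyzowicz et al.\ \cite{CILP} cut a terrain along squares and approach obstacles recursively on sight lines, to obtain bounds in terms of the perimeter. Doubling is classical \cite{BCR,Gal}.

\section{Two Facts on Watchman Tours}

A \emph{polygon} is the closure of a bounded connected open set with polygonal boundary. Its \emph{holes} are the closures of the bounded components of its complement, and filling them gives a simple polygon. The boundary curves of $\Pol$ are pairwise disjoint, but in our auxiliary polygons a hole may touch the outer boundary.

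\begin{theorem}[\cite{HIKK}]
Started at a boundary point $z$ of an unknown simple polygon, the online strategy HIKK travels a watchman tour at most $\mathcal C_0=26.5$ times as long as a shortest watchman tour through $z$.
\end{theorem}

The first lemma says that holes do no harm while they are out of sight. It rests on the well-known fact that a tour seeing the boundary of a simple polygon also sees the interior. We include the argument.

\begin{lemma}\label{fill}
Let a polygon $R$ have a watchman tour $\mathcal T$ through a point $z$ of its outer boundary. If HIKK is started at $z$, then within distance $\mathcal C_0|\mathcal T|$ the robot either sees a point of a hole of $R$ or completes a watchman tour of $R$.
\end{lemma}

\begin{proof}
Let $R^*$ be $R$ with its holes filled. As long as no hole is visible, the views in $R$ and $R^*$ agree. So it suffices to show that $\mathcal T$ is a watchman tour of $R^*$.

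Suppose that an interior point $p$ of a hole is not seen from $\mathcal T$ in $R^*$. Being connected, $\mathcal T$ lies behind a single window $w$ of the visibility polygon of $p$ in $R^*$. This window lies on a ray from $p$. Let $q$ be the first point of $\partial R^*$ on the opposite ray. Since $q\in R$, some $t\in\mathcal T$ sees $q$. The segment $\overline{tq}$ meets $w$ and therefore contains $p$. Hence $t$ sees $p$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{link}
Let $R$ be a polygon of Euclidean diameter at most $D$. Suppose that a compact set $G\subseteq R$ of length $\ell$ with $m$ components sees all of $R$. Then $R$ has a watchman tour that contains $G$ and has length at most $2\ell+4(m-1)D$.
\end{lemma}

\begin{proof}
Call two components adjacent if they see a common point. They are then joined by a path of length at most $2D$. The regions seen by the components are closed and cover the connected set $R$, so the adjacency graph is connected. Add the paths of a spanning tree to $G$ and traverse the resulting network twice. \qed
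\end{proof}

\section{Exploring with a Known Length Bound}\label{known}

Throughout this section the robot knows a number $L>|\Topt|$.

\subsection{Front Yard, Backyards and Doors}

Let $B$ be the closed axis-parallel square of side $L$ centered at $s$. Its diameter is less than $1.5L$, and its interior contains $\Topt$. The \emph{front yard} is $\Fr=\Pol\cap B$. By convexity, each point of $\Fr$ is seen from $\Topt$ along a segment whose inner points are interior to $B$. Consequently $\Fr$ is a polygon, and each of its points can be reached from $s$ by a path in $\Fr$ shorter than $2L$.

The closures of the components of $\Pol\setminus B$ are the \emph{backyards}. The closures of the components of $\partial B\cap\operatorname{int}\Pol$ are the \emph{doors}. A door is an arc with both ends on $\partial\Pol$, with $\Fr$ on one side and a backyard on the other. It is \emph{bicolored} if its ends differ in color. A backyard with only one door is a \emph{pocket}.

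\begin{lemma}\label{doors}
At most $2h$ doors are bicolored, and every other door leads to a pocket.
\end{lemma}

\begin{proof}
Cutting a planar region along an arc between two boundary points disconnects it if both ends are on the same boundary curve. Otherwise the region stays connected and the two curves merge. As $\Fr$ has connected interior, a door disconnects $\Pol$ exactly if it leads to a pocket. So the bicolored doors are those of the backyards with $k\ge2$ doors.

In each of these backyards, cut along $k-1$ doors. Then $\Pol$ stays connected, so every cut merges two boundary curves, and there are at most $h$ cuts. Since $k\le2(k-1)$, the bound follows. \qed
\end{proof}

Because $s$ is on the outer boundary, a pocket is enclosed by its door and a piece of the boundary curve through the ends of the door. Any further boundary curves of the pocket are its holes. These are holes of $\Pol$ that do not meet $B$.

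\subsection{Phase 1: Exploring the Front Yard}

The robot will insert virtual obstacles, called \emph{barriers}, into $\Fr$. The closures of the components of $\operatorname{int}\Fr$ minus the barriers are the \emph{rooms}. Initially $\Fr$ is the only room and all holes of $\Pol$ are \emph{free}. Each barrier turns one free hole into a \emph{tied} one, so there are at most $h$ barriers.

Let $X$ be the union of the closed exteriors of $\Pol$ and of $B$, the barriers, and the tied holes. We maintain the invariant that \emph{the interior of $X$ is connected}. This interior is unbounded and disjoint from every room $R$. Hence $R\cap X$ lies on the outer boundary of $R$, and the boundary of any hole of $R$ belongs to free holes.

\paragraph{Runs.}
A \emph{run} in a room $R$ starts at a point $z\in R\cap X$ and follows HIKK, treating all of $\partial R$ as opaque. It is \emph{interrupted} at the first moment when a point of a free hole is visible, which the robot recognizes by its color. In particular, HIKK is never continued after a hole of $R$ has appeared. If the run is not interrupted, then $R$ is simple, touches no free hole, and has been seen completely. We then call $R$ \emph{cleared}.

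\paragraph{Barriers.}
Suppose a run is interrupted at a point $x$ that sees a point $u$ of a free hole. Then $x$ also sees a point $a\in X$ within $R$. Indeed, either $x=z$, or at all earlier moments every visible point of $\partial R$ was in $X$, and seeing $X$ is a closed condition.

On the path $axu$ take the first point that lies on a free hole, say $H$, and the last point of $X$ up to there. Let $\beta$ be the subpath between them. It is shorter than $3L$, and its inner points are interior to $R$. (It may be a single point of $H\cap\partial B$.) The robot walks along $\beta$, declares a thin polygonal neighborhood $W$ of $\beta$ in $R$ to be a barrier, and marks $H$ as tied. It takes $W$ so thin that
\begin{itemize}
\item all of $W$ has been seen from $\beta$, and $W$ meets no other free hole;
\item $\partial W$ passes through the interior of $R$ in at most two arcs, the \emph{sides} of $W$, each shorter than $3L$;
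\item $W$ meets the old set $X$ only next to the first point of $\beta$, where it touches at most two doors and splits at most one earlier side.
\end{itemize}
As $W$ glues $H$ to $X$, the invariant is preserved. The rest of $R$ forms at most two rooms, each bordering a side of $W$.

\paragraph{The procedure.}
Phase 1 is the call $\textsc{Clear}(\Fr,s)$, where $\textsc{Clear}(R,z)$ does the following.
\begin{enumerate}
\item Perform a run in $R$ from $z$. If it is not interrupted, stop.
\item Otherwise build a barrier. Go to a point of one of its sides and call \textsc{Clear} for the adjacent room. If the other side borders a different room, which the robot can tell after seeing the first one, do the same there.
\item Return to the point of interruption and retrace the run to $z$.
\end{enumerate}

The next lemma bounds the runs of both phases.

\begin{lemma}\label{tour}
Let $R$ be a room, and let $z\in R$ be $s$ or a point of a side bordering $R$. Then $R$ has a watchman tour through $z$ of length at most $(30h+2)L$. This tour is also a watchman tour of the union of $R$ with any pockets whose doors lie in $R$ and touch no barrier.
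\end{lemma}

\begin{proof}
Let $S$ consist of the parts of sides that border $R$. Each barrier adds at most two sides and splits at most one. So $S$ consists of at most $3h$ arcs, of total length at most $6hL$. Put $G=S\cup(\Topt\cap R)$, and note that $z\in G$. The tour $\Topt$ can leave $R$ only through $S$, so each component of $\Topt\cap R$ meets $S$ or is the whole tour. Thus $G$ has at most $3h+1$ components and length at most $(6h+1)L$.

Let $p$ be an interior point of $R$ or of one of the pockets, and let $t\in\Topt$ see $p$ in $\Pol$. Follow the segment from $p$ to $t$. If it starts in a pocket, it enters $R$ through the door. Once in $B$ it stays in $B$, so it remains in $R$ until it reaches $t$ or $S$. In both cases $G$ sees $p$. Boundary points follow by closedness. Now apply Lemma~\ref{link} to $R$ and $G$ with $D=1.5L$. \qed
\end{proof}

\begin{lemma}\label{phase1}
Phase 1 sees all of $\Fr$ with path length $O((h+1)^2L)$. It leaves at most $h+1$ rooms, all of them cleared.
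\end{lemma}

\begin{proof}
Each interruption ties a hole, increases the number of rooms by at most one, and causes at most two calls. So there are at most $h+1$ rooms and $2h+1$ calls. By induction from the innermost calls, $\textsc{Clear}(R,z)$ divides $R$ into barriers and cleared rooms, and all of these have been seen. By Lemmas~\ref{fill} and~\ref{tour}, a run has length at most $\mathcal C_0(30h+2)L$. Apart from its subcalls, a call costs at most twice this amount, plus $O(L)$ for the moves to and along the barrier. \qed
\end{proof}

\subsection{Phase 2: Exploring the Backyards}

The robot now knows $\Fr$, including all doors and the colors of their ends. To \emph{close} a door, it walks from $s$ to one end, along the door, and back to $s$. From then on it treats the door as opaque. Closing a door costs at most $2L+4L+2L=8L$.

First the robot closes every door that is bicolored or touches a barrier. By Lemma~\ref{doors} these are at most $2h+2h$ doors, and each remaining door lies in a single room and leads to a pocket.

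For a room $R$, let $R^+$ be the union of $R$ with the pockets behind its open doors. Since $R$ is simple, the holes of $R^+$ are the holes of these pockets. They do not meet $B$, so they are free. No other free hole meets $R^+$, because $R$ contains the ends of the doors and touches no free hole.

The robot now treats the rooms one by one. It goes from $s$ to the point from which $R$ was cleared, performs a run in $R^+$ under the same interruption rule, and retraces its path to $s$. If the run was interrupted, it has seen a hole in one of the pockets. It closes the door of that pocket and tries again with the smaller $R^+$.

\begin{lemma}\label{phase2}
Phase 2 sees all backyards with path length $O((h+1)^2L)$.
\end{lemma}

\begin{proof}
Each interruption discards a pocket containing a hole. So there are at most $h$ interruptions in total, hence at most $2h+1$ runs and $5h$ closed doors. By Lemmas~\ref{fill} and~\ref{tour} each run has length at most $\mathcal C_0(30h+2)L$, and reaching its starting point costs less than $2L$. This proves the length bound.

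A backyard whose door remains open belongs to a polygon $R^+$ in which a run was completed, so it has been seen. Finally let $p$ lie in a backyard all of whose doors were closed. The sight segment from $p$ to $\Topt$ meets one of these doors. The robot has visited the meeting point and has seen $p$ from there. \qed
\end{proof}

\section{The Competitive Factor}

\begin{theorem}
There is a deterministic $O((h+1)^2)$-competitive strategy for exploring polygons with at most $h$ colored holes from a point on the outer boundary. In particular, it is $(h+c_0)!$-competitive for a universal constant $c_0$.
\end{theorem}

\begin{proof}
If $s$ sees all of $\Pol$, the robot does not move. So let $|\Topt|>0$. By Lemmas~\ref{phase1} and~\ref{phase2} there is a universal constant $K$ such that the two phases explore $\Pol$ with path length at most $K(h+1)^2L$ whenever $L>|\Topt|$.

In round $i$ the robot executes both phases from scratch with $L=2^i$. If it uses up the length $K(h+1)^2L$, or cannot carry out an instruction because $L$ is too small, it retraces its path to $s$. It stops after the first round in which it has seen all of $\Pol$. It can recognize this, because the region seen is then bounded entirely by observed parts of $\partial\Pol$.

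If a positive lower bound on $|\Topt|$ is known, the rounds begin below that bound. (The doubling in \cite{GHK} begins at unit length.) Otherwise $i$ ranges over all integers, as usual in search problems without a scale \cite{Gal}. This defines a rectifiable online path, since the rounds do not depend on each other and their lengths are summable as $i\to-\infty$.

The round $j$ with $|\Topt|<2^j\le2|\Topt|$ succeeds if it is reached. So the total length is at most
\[
\sum_{i\le j}2K(h+1)^2\,2^i\;\le\;8K(h+1)^2\,|\Topt| .
\]
For an integer $c_0\ge\max(8K,3)$, the three largest factors of $(h+c_0)!$ already have product at least $8K(h+1)^2$. \qed
\end{proof}

\noindent\textbf{Remark.}
If $s$ is not collinear with two other vertices, the robot can find a lower bound itself and needs only finitely many rounds. It first follows HIKK in $\Pol$ until it finishes or sees a hole. If it has traveled $\ell>0$, then $|\Topt|\ge\ell/\mathcal C_0$ by Lemma~\ref{fill}. If $\ell=0$, then $s$ sees a triangle with apex $s$ whose base $e$ lies on a hole. The ray from $s$ through the midpoint of $e$ leaves that hole at a point which $e$ hides from a disk around $s$. The radius of this disk depends only on the triangle and is a lower bound on $|\Topt|$.

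\section{Conclusion and Future Work}

One square fence reduces the exploration of a polygon with $h$ colored holes to at most $4h+2$ runs of a strategy for simple polygons per guess of the optimal length. Any competitive strategy can replace HIKK here. We have not optimized the constants, and for $h=1$ the factor of about $610$ reported in \cite{GHK} is smaller than what our estimates give.

Colors are used in two places: to interrupt a run and to recognize the bicolored doors. The conjecture of \cite{DKP-FOCS} for uncolored holes is not settled here, and a proof along these lines would have to replace both tests. In the colored model, a gap remains between $\Omega(\sqrt h)$ and $O(h^2)$.

\begin{thebibliography}{9}
\bibitem{AKS} Albers, S., Kursawe, K., Schuierer, S.: Exploring unknown environments with obstacles. Algorithmica 32, 123--143 (2002)
\bibitem{BCR} Baeza-Yates, R., Culberson, J., Rawlins, G.: Searching in the plane. Information and Computation 106, 234--252 (1993)
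\bibitem{CILP} Czyzowicz, J., Ilcinkas, D., Labourel, A., Pelc, A.: Optimal exploration of terrains with obstacles. arXiv:1001.0639 (2010)
\bibitem{DKP-FOCS} Deng, X., Kameda, T., Papadimitriou, C.: How to learn an unknown environment. In: Proc.\ 32nd FOCS, 298--303 (1991)
\bibitem{DKP} Deng, X., Kameda, T., Papadimitriou, C.: How to learn an unknown environment I: The rectilinear case. J.\ ACM 45, 215--245 (1998)
\bibitem{Gal} Gal, S.: Search Games. Academic Press (1980)
\bibitem{GHK} Georges, R., Hoffmann, F., Kriegel, K.: Online exploration of polygons with holes. arXiv:1207.0240 (2012)
\bibitem{HIKK} Hoffmann, F., Icking, C., Klein, R., Kriegel, K.: The polygon exploration problem. SIAM J.\ Comput.\ 31, 577--600 (2001)
\bibitem{M} Mitchell, J.S.B.: Approximating watchman routes. In: Proc.\ 24th SODA, 844--855 (2013)
\end{thebibliography}

\end{document}
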